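\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Cohomology of character varieties\\ for an arbitrary finite Coxeter group}
\author{Claude}
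\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a decomposition theorem for the derived state sum of the Hecke category of a finite Coxeter group on a punctured surface. It attaches to the group and the surface a finite-dimensional bigraded vector space. For a Weyl group, this space has the Betti numbers and weights of the unipotent part of the cohomology of a generic character variety. For non-crystallographic groups it stands in for the cohomology of a variety that does not exist.
\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group. Bezrukavnikov, Ionov, Tolmachov and Varshavsky \cite{BITV} identify the category of conjugation-equivariant sheaves on $G$ with a center of a Hecke category. The same category is the value on a circle of the field theory of Ben-Zvi, Gunningham and Nadler \cite{BGN}, which computes the homology of character stacks of surfaces. Hecke categories exist for all finite Coxeter groups $W$, so one may ask whether the cohomology of character varieties exists for them too. Lusztig's unipotent degrees \cite{Lu} and the Hodge theory of Soergel bimodules \cite{EW1} are precedents for such a phenomenon.

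It is not hard to write down a state sum of Soergel bimodules that imitates the character \emph{stack}. Its homology is infinite-dimensional, because it sees reducible local systems. In geometry these are removed by choosing generic eigenvalues at the punctures or by imposing stability. Neither makes sense when there is no group $G$.

We show that the reducible part splits off algebraically (Theorem \ref{main}). The state sum, deformed as in \cite{GH}, is a module over functions on $k$ copies of $\h\times\h^*$, where $\h$ is the reflection representation and $k$ is the number of punctures. We prove that its homology is a direct sum of Cohen--Macaulay modules on linear subspaces, each determined by a parabolic subgroup. The summand $U(W)$ at the origin is finite-dimensional. For a Weyl group we show that it computes the unipotent part of the cohomology of the generic character variety (Theorem \ref{geom}). Its Euler characteristic is an explicit sum of Schur elements. For the dihedral group of order $10$ and a sphere with three punctures, it is
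\[1+6q+20q^2+50q^3+20q^4+6q^5+q^6,\]
as for a variety of dimension six.

For stacks, the closest results are the stratification of Atiyah and Bott \cite{AB} and the cohomological integrality theorem of \cite{BDIKP}. Both depend on geometric invariant theory. Our proof of Theorem \ref{main} uses the two sets of variables and Hartogs' lemma instead. The filtration that controls supports is an algebraic form of the first step in Mellit's stratification \cite{Me}. The annulus is the case of derived traces, studied in \cite{GHW}, and related invariants of surfaces appear in \cite{HRW}. For reductive groups, point counts of generic character varieties were computed in \cite{KNWG}. Hecke categories of Langlands dual groups are compared in \cite{Im}.

The new content is the non-crystallographic case and the splitting as modules; Theorem \ref{geom} is there to justify the interpretation. We fall short of a full theory in three respects. We have no closed formula for the two-variable polynomial. In the non-crystallographic case we do not prove that it has no negative exponents. We also prove curious Poincar\'e duality there only for the Euler characteristic.

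\subsection{Organization of the paper.}
Section \ref{s2} defines the state sum and states the main result, which is proved in Section \ref{s3}. Section \ref{s4} contains the comparison with character varieties. Sections \ref{s2} and \ref{s3} do not depend on it.

\section{The state sum of a Hecke category}\label{s2}

\subsection{Notations.}
Complexes are over $\C$ and carry an extra grading, the \emph{weight}, which produces no signs. An element of weight $m$ and homological degree $j$ is said to have \emph{degree} $m-j$. We write
\[P(M)=\sum_{m,i}\dim M_{\text{weight }m,\ \text{degree }i}\;q^{m/2}t^i .\]
For a complex, $P$ refers to its homology.

Fix $g\ge0$ and $k\ge1$ with $N:=2g+k-1\ge1$. Consider a graph with vertices $1,\dots,k$ and edges $a=1,\dots,N$. The edge $a$ goes from $a^-$ to $a^+$, where $(a^-,a^+)=(a,a+1)$ for $a<k$ and $(a^-,a^+)=(k,k)$ otherwise. Let $\sigma$ be the permutation that fixes $1,\dots,k-1$ and reverses $k,\dots,N$.

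Take a polygon bounded by the two paths $1,\dots,N$ and $\sigma(1),\dots,\sigma(N)$, and glue sides with equal labels. The result is a closed oriented surface of genus $g$ with $k$ vertices, which we regard as punctures.

\subsection{Hecke categories.}
Let $(W,S)$ be a finite Coxeter system. Let $\h$ be the sum of its complexified reflection representation and a trivial representation. Put $r=\dim\h$ and $R=\C[\h]$, with $\h^*$ in weight $2$. For $I\subset S$ write $\h=\h_I\oplus\h^I$, where $\h^I$ is the fixed space of $W_I$.

Let $\cH$ be the bounded homotopy category of Soergel bimodules, with its dg enhancement. We write the product as juxtaposition, and $\Hom$ includes maps of all weights. Let $\sB$ be the sum of the indecomposable Soergel bimodules, each shifted into even weights, and let $A=\operatorname{End}(\sB)$. We use the following facts \cite{Ro,LW,EW2,Kl}.

\smallskip\noindent(H1) The Rouquier complexes $\nabla_w$ are invertible. The left action of $f\in R$ on $\nabla_w$ is homotopic to the right action of $w^{-1}f$. With $\Delta_w=(\nabla_{w^{-1}})^{-1}$, the complex $\Hom(\Delta_x,\nabla_y)$ is $R$ for $x=y$ and is acyclic otherwise.

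\smallskip\noindent(H2) The complexes $\Gamma_w=\Hom(\Delta_w,\sB)$ and $\Gamma'_w=\Hom(\sB,\nabla_w)$ are ordinary $A$-modules. They are free over $R$, and $R\otimes R$ acts on them through the graph $\{u=wu'\}\subset\h^2$. A total order refining the Bruhat order gives a filtration of $A$ by two-sided ideals with subquotients $\Gamma_w\otimes_R\Gamma'_w$.

\smallskip\noindent(H3) Consequently $A$ is affine quasi-hereditary, and tensor products of copies of $A$ and $A^{op}$ have finite global dimension. Let $\varepsilon\in A$ be the idempotent of the bimodules indexed by $W_I$. Then $\varepsilon A\varepsilon$ is the algebra attached to $(W_I,\h)$, and $A\varepsilon\otimes^L_{\varepsilon A\varepsilon}\varepsilon A=A\varepsilon A$. This ideal is the part of the filtration indexed by $W_I$, for an order in which $W_I$ comes first.

\subsection{The state sum.}\label{def}
Take a copy $\sB_a$ of $\sB$ for each edge, and set
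\[\bA=(A\otimes A^{op})^{\otimes N},\qquad
\Phi=\Hom(\sB_1\cdots\sB_N,\ \sB_{\sigma(1)}\cdots\sB_{\sigma(N)}).\]
Then $\Phi$ is a right $\bA$-module and $A^{\otimes N}$ is a left $\bA$-module.

The algebra $\bA$ is finite over the central image of $\C[E]$, where $E=\h^{4N}$. The coordinates $u_a,u'_a$ on $E$ act on the left and right of $\sB_a$ in the source, and $v_a,v'_a$ do the same in the target. The action on $A^{\otimes N}$ factors through the subspace $E_d=\{u_a=v_a,\ u'_a=v'_a\}$. The action on $\Phi$ factors through the subspace $E_c$ given by one equation for each corner of the polygon:
\[u'_a=u_{a+1},\quad v'_{\sigma(a)}=v_{\sigma(a+1)}\quad(a<N),\qquad
u_1=v_{\sigma(1)},\quad u'_N=v'_{\sigma(N)}.\]
Both subspaces have dimension $2Nr$, and $E_c\cap E_d=\h^k$. The linear forms vanishing on both are therefore exactly
\[\ell_\eta=\sum_a\big(\eta_{a^-}(u_a-v_a)-\eta_{a^+}(u'_a-v'_a)\big),\qquad \eta\in(\h^*)^k .\]
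Thus
\[\Theta:=\C[E_c]\otimes^L_{\C[E]}\C[E_d]\simeq\C[\h^k]\otimes\Lambda,\]
where $\Lambda$ is the exterior algebra on classes $\xi_\eta$ of weight $2$ and homological degree $1$.

Let $M$ be a finitely generated $\bA$-module on which $\C[E]$ acts through $E_d$. Then $C(M)=\Phi\otimes^L_\bA M$ is a $\Theta$-module. For any $\Theta$-module $C$ put $\bE C=R\Hom_\Lambda(\C,C)$. Its homology is a module over
\[\cO=\C[\h^k]\otimes\operatorname{Ext}_\Lambda(\C,\C)=\C[(\h\times\h^*)^k].\]
The \emph{state sum} $H(W,\h)$ is the homology of $\bE C(A^{\otimes N})$.

Here is an explicit model. Let $K_c$ be the Koszul resolution of $\C[E_c]$ over $\C[E]$, and resolve $\Phi$ over $\bA\otimes_{\C[E]}K_c$. By (H3) we can truncate to get a bounded complex $\tilde\Phi$ of finitely generated projective $\bA$-modules. It carries anticommuting operators $\xi_\eta$ with $[d,\xi_\eta]=\ell_\eta$. Choose a basis $\eta_b$ of $(\h^*)^k$, with dual coordinates $y_b$. Then
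\[\bE C(M)=\Big((\tilde\Phi\otimes_\bA M)[y],\ d+\sum_by_b\xi_{\eta_b}\Big).\]
Forms vanishing on $E_c$ act on this complex null-homotopically, so its homology is finitely generated over $\cO$. The coordinates on $\h^k$ have weight $2$ and degree $2$. The $y_b$ have weight $-2$ and degree $0$.

Let $\cV$ be the set of subspaces $V=w\cdot\operatorname{diag}(\h^I)$ of $\h^k$, where $w\in W^k$ and $I\subset S$. It is closed under intersection. For such $V$ put
\[\tilde V=w\cdot\operatorname{diag}\big(\h^I\times(\h^*)^I\big)\subset(\h\times\h^*)^k .\]
For $\h^W=0$, let $U(W)\subset H(W,\h)$ be the submodule of elements supported at the origin. It is finite-dimensional. Our main theorem follows.

\begin{theorem}\label{main}
For every finite Coxeter system there is an isomorphism of bigraded $\cO$-modules
\[H(W,\h)\simeq\bigoplus_{V\in\cV}M_V .\]
Here, for some presentation $V=w\cdot\operatorname{diag}(\h^I)$, the module $M_V$ is the translate by $w$ of $U(W_I)\otimes H(1,\h^I)$. It is zero or Cohen--Macaulay with support $\tilde V$, and
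\[P(M_V)=P(U(W_I))\,\zeta^{\dim V},\qquad
\zeta=\frac{(qt)^{k-1}(1+qt)^{2g}}{(1-qt^2)(1-q^{-1})}.\]
\end{theorem}

Write $H(W)$ for the state sum with $\h^W=0$, and let $n$ be the number of reflections in $W$. Define
\[P_W(q,t)=(qt)^{-k\rk W}(qt^2)^{(N-1)n}P(U(W)).\]
Let $\mu$ be the M\"obius function of the lattice of all parabolic subgroups $W'$ of $W$. Let $c_\chi(q)$ be the Schur elements of the Hecke algebra, and put
\[Z_W=\sum_{\chi\in\operatorname{Irr}W}\chi(1)^kc_\chi^{N-1}.\]

\begin{corollary}\label{cor}
a) The series
\[\sum_{W'}\mu(W',W)\,[W:W']^{k-1}\zeta^{\rk W-\rk W'}P(H(W'))\]
equals $P(U(W))$. In particular, it is a Laurent polynomial with nonnegative integer coefficients.

b) One has
\[P_W(q,-1)=q^{(N-1)n}(1-q)^{(2g-2)\rk W}\sum_{W'}\mu(W',W)\,[W:W']^{k-1}Z_{W'} .\]
Hence $P_W(q,-1)=q^dP_W(q^{-1},-1)$, where $d=2(N-1)n+(2g-2)\rk W$.
\end{corollary}

\begin{example}
Let $W$ be dihedral of order $2m$ with $m$ odd, and let $(g,k)=(0,3)$. Put $u=q+q^{-1}-2$. The two-dimensional characters have Schur elements $m+mu/(2-2\cos(2\pi j/m))$. Part b) gives
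\[P_W(q,-1)=q^{m-2}u^{-2}\sum_{j=1}^m a_j\,(q^j+q^{-j}-2-j^2u),\]
with $a_j=2$ for $j<m$ and $a_m=1$. For $m=3$ this is $1+6q+q^2$, the familiar polynomial for $GL_3$. For $m=5$ it is the polynomial in the introduction.
\end{example}

\section{Proof of the main Theorem}\label{s3}

\subsection{Reduction to two propositions.}
A point of $(\h\times\h^*)^k$ will be written $p=(p_1,\dots,p_k)$.

\begin{proposition}\label{supp}
a) $H(W,\h)$ is supported on the points whose components are all $W$-conjugate.

b) For $I\subset S$ there is a map of bigraded $\cO$-modules $H(W_I,\h)\to H(W,\h)$. It is an isomorphism near every point $(z,\dots,z)$ such that the stabilizer of $z$ lies in $W_I$.

c) $H(1,\h)$ is a free module over the functions on $\operatorname{diag}(\h\times\h^*)$, and $P(H(1,\h))=\zeta^r$.
\end{proposition}

\begin{proposition}\label{sym}
For $w\in W^k$, the bigraded $\cO$-module $H(W,\h)$ is isomorphic to its translate by $w$.
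\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The K\"unneth formula gives
\[H(W,\h)=H(W,\h_S)\otimes H(1,\h^S).\]
So we may assume $\h^W=0$ and argue by induction on $|S|$. The assertions about $M_V$ follow from Proposition \ref{supp} c). Write $H=H(W,\h)$.

Let $\tilde V^\circ$ be the complement in $\tilde V$ of all the smaller $\tilde V'$. What is removed has codimension at least two in $\tilde V$. Stabilizers of points of $\h\times\h^*$ are parabolic. By Proposition \ref{supp} a), every point of the support of $H$ therefore lies in exactly one $\tilde V^\circ$.

For each $V\ne0$ choose a presentation $V=w\cdot\operatorname{diag}(\h^I)$; then $I\ne S$. Let $H_V$ be the translate of $H(W_I,\h)$ by $w$. The two propositions give a map
\[\iota_V:H_V\to H\]
which is an isomorphism near $\tilde V^\circ$. The translates by $w$ of the subspaces attached to $W_I$ are the members of $\cV$ containing $V$. By induction, $H_V$ is a direct sum of Cohen--Macaulay modules indexed by these subspaces. Let $M_V$ be the summand indexed by $V$ itself.

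The other summands have no nonzero sections supported on $\tilde V$. Hence:
\begin{equation}\label{tors}
\text{near $\tilde V^\circ$, $\iota_V$ identifies $M_V$ with the sections of $H$ supported on $\tilde V$.}
\end{equation}

Consider $f=\sum\iota_V:\bigoplus_{V\ne0}M_V\to H$. We claim that $f$ is an isomorphism away from the origin. Both sides vanish outside the union of the $\tilde V$, so take $p\in\tilde V_0^\circ$ with $V_0\neq0$. Choose a neighbourhood of $p$ on which $\iota_{V_0}$ is invertible and which meets $\tilde V$ only for $V\supset V_0$. On it, $f$ becomes a map
\[\bigoplus_{V\supset V_0}M_V\longrightarrow\bigoplus_{V\supset V_0}N_V,\]
where $N_V$ are the summands of $H_{V_0}$.

A nonzero submodule of $N_{V'}$ has support $\tilde V'$. So the component $M_V\to N_{V'}$ vanishes unless $V'\subset V$, and the map is triangular. By \eqref{tors}, the diagonal component $f_V:M_V\to N_V$ is an isomorphism along $\tilde V^\circ$. It is injective, since $M_V$ has no embedded components.

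Both modules are Cohen--Macaulay of dimension $\dim\tilde V$. A nonzero cokernel of $f_V$ would thus have depth at least $\dim\tilde V-1$ at each closed point of its support. But this support has codimension at least two in $\tilde V$. So $f_V$ is an isomorphism, and the claim follows.

The source of $f$ has no sections supported at the origin. We get an exact sequence
\[0\to\bigoplus_{V\ne0}M_V\to H\to Q\to0\]
with $Q$ of finite length. Each nonzero $M_V$ has depth $2\dim V\ge2$ at the origin, so $\operatorname{Ext}^1_\cO(Q,M_V)=0$. The sequence splits as a sequence of bigraded modules, and then $Q\simeq U(W)$.
\end{proof}

\subsection{Proof of Proposition \ref{supp}.}\label{pfsupp}
By (H2), the module $A^{\otimes N}$ has a filtration with subquotients
\[M_x=\bigotimes_a\big(\Gamma_{x_a}\otimes_R\Gamma'_{x_a}\big),\qquad x=(x_a)\in W^N .\]

\begin{lemma}\label{cell}
The homology of $\bE C(M_x)$ is supported on
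\[\{p:\ p_{a^-}=x_a\,p_{a^+}\text{ for all }a\}.\]
\end{lemma}

\begin{proof}
Put $E_0=\{u_a=x_au'_a,\ v_a=x_av'_a\}$ and $E_1=E_0\cap E_d$. The ring $\C[E]$ acts on $M_x$ through $E_1$. This gives the asserted equations for the $\h$-components of $p$.

For the $\h^*$-components, let $\tilde M_x=\bigotimes_a(\Gamma_{x_a}\otimes_\C\Gamma'_{x_a})$. It is free over $\C[E_0]$, and $M_x$ is its restriction to $E_1$. Let $L$ be the space of linear forms on $E_0$ that vanish on $E_1$. The Koszul complex $K=\tilde M_x\otimes\bigwedge L$ is a resolution of $M_x$.

The form $\ell_\eta|_{E_0}$ lies in $L$. Exterior multiplication by it is an operator $\xi'_\eta$ on $K$ with $[d,\xi'_\eta]=\ell_\eta$. So $\Lambda$ acts on $\tilde\Phi\otimes_\bA K$ by the operators $\xi_\eta-\xi'_\eta$. The quasi-isomorphism to $\tilde\Phi\otimes_\bA M_x$ is $\Lambda$-linear. Thus $\bE C(M_x)$ is computed by
\begin{equation}\label{model}
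(\tilde\Phi\otimes_\bA K)[y],\qquad D=d+\sum_by_b(\xi_{\eta_b}-\xi'_{\eta_b}).
\end{equation}

For $\phi\in L^*$, let $\iota_\phi$ be the contraction on $\bigwedge L$. Then
\[[D,\iota_\phi]=-\sum_by_b\,\phi(\ell_{\eta_b}|_{E_0}),\]
so this linear function kills the homology. As $\phi$ varies, these functions cut out the set of $\eta$ with $\ell_\eta|_{E_0}=0$. By the formula for $\ell_\eta$, this condition says that $\eta_{a^-}=x_a\eta_{a^+}$ for all $a$.
\end{proof}

Part a) follows, because the graph is connected.

For b), the isomorphism in (H3) gives an identification of $\Theta$-modules between $C((A\varepsilon A)^{\otimes N})$ and the module $C$ attached to $(W_I,\h)$. The inclusion $(A\varepsilon A)^{\otimes N}\subset A^{\otimes N}$ defines the required map. The quotient is filtered by those $M_x$ for which some $x_a\notin W_I$. By Lemma \ref{cell}, none of them contributes near a point as in b).

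For c), we have $A=R$ and $\Phi=R$, and $K$ is a complex of free $\bA$-modules. So we may replace $\tilde\Phi$ by $\Phi$ in \eqref{model}. We obtain $R[y]\otimes(\bigwedge\h^*)^{\otimes N}$, where the differential multiplies the $a$-th factor by $\eta_{a^+}-\eta_{a^-}$.

The $2g$ loops contribute $(1+qt)^{2gr}$. The other edges give the Koszul complex of the regular sequence $\eta_1=\dots=\eta_k$. Its homology lies in the top exterior power and contributes $(qt)^{(k-1)r}$. This proves c). \qed

\subsection{Proof of Proposition \ref{sym}.}
Regard $\cH$ as a monoidal stable $\infty$-category. Let $\mathbf H$ be the $2$-category with objects $1,\dots,k$, all of whose morphism categories are $\cH$.

The complex $C=C(A^{\otimes N})$ does not depend on the generator $\sB$. It is the homotopy coend, over $1$-morphisms $X_a,X'_a$ between $a^-$ and $a^+$, of
\[\Hom(X_1\cdots X_N,\,X'_{\sigma(1)}\cdots X'_{\sigma(N)})\otimes\bigotimes_a\Hom(X'_a,X_a).\]
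At each object $j$ there is a monoidal functor $\iota_j:\operatorname{Perf}R\to\mathbf H(j,j)$. These functors make the first factor linear over $\C[E_c]$ and the second linear over $\C[E_d]$, compatibly with $\C[E]$. On the generator all these complexes are ordinary modules, so we recover the $\Theta$-module structure of Subsection \ref{def}. Thus the $\Theta$-module $C$ is determined by the data $(\mathbf H,\iota_1,\dots,\iota_k)$.

For $w=(w_j)$, the rule $X\mapsto\nabla_{w_i}X\nabla_{w_j}^{-1}$ on $1$-morphisms between $i$ and $j$ is an autoequivalence of $\mathbf H$. A monoidal functor out of $\operatorname{Perf}R$ is the same as a map of $E_2$-algebras from $R$ to the endomorphisms of the unit \cite[\S4.8.5]{HA}. Both algebras lie in homological degree zero, so such a map is determined by its effect on homology. By (H1), our autoequivalence therefore carries $\iota_j$ to its twist by $w_j$.

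Consequently $C$ is isomorphic to its twist by an automorphism of $\Theta$. This automorphism is induced by letting $w_{a^-}$ act on $u_a,v_a$ and $w_{a^+}$ act on $u'_a,v'_a$. That linear action preserves $E_c$ and $E_d$, and it induces the standard action of $w$ on $\h^k$ and on the $\xi_\eta$. Applying $\bE$ finishes the proof. \qed

\subsection{Proof of Corollary \ref{cor}.}
There are $[W:W']^{k-1}$ subspaces $V\in\cV$ whose first projection is the fixed space of a given parabolic subgroup $W'$. Theorem \ref{main} therefore gives
\[\frac{P(H(W))}{|W|^{k-1}\zeta^{\rk W}}=\sum_{W'}\frac{P(U(W'))}{|W'|^{k-1}\zeta^{\rk W'}},\]
and a) follows by M\"obius inversion.

For b), we take Euler characteristics of \eqref{model}, viewed as rational functions in $q$. The variables $y$ contribute $(1-q^{-1})^{-kr}$, and $\bigwedge L$ contributes $(1-q)^{Nr}$. The remaining factor is
\[\Phi\otimes^L_\bA\tilde M_x=\Hom\big(R,\ \nabla_{x_N^{-1}}\cdots\nabla_{x_1^{-1}}\nabla_{x_{\sigma(1)}}\cdots\nabla_{x_{\sigma(N)}}\big).\]

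Let $h_w$ be the class of $\nabla_w$ in the Hecke algebra. By (H1), the Euler characteristic of $\Hom(R,-)$ is $(1-q)^{-r}\tau$, where $\tau=\sum_\chi\chi/c_\chi$ is the standard trace. Moreover $\{h_w\}$ and $\{h_{w^{-1}}\}$ are dual bases for $\tau$. In terms of matrix units,
\[\sum_wh_w\otimes h_{w^{-1}}=\sum_\chi c_\chi\sum_{i,j}e^\chi_{ij}\otimes e^\chi_{ji}.\]

Now sum over $x$. Each edge gives a factor $c_\chi$, the trace gives $c_\chi^{-1}$, and each vertex gives one free index. The total is $Z_W$. Twisting by the sign character shows that $Z_W(q)=Z_W(q^{-1})$, so the convention for the parameter does not matter. Hence
\[P(H(W))|_{t=-1}=\zeta(q,-1)^rZ_W,\qquad \zeta(q,-1)=(-q)^k(1-q)^{2g-2}.\]
Substituting into a) gives b). \qed

\section{Character varieties}\label{s4}

\subsection{The comparison theorem.}
Let $G$ be a split semisimple group over a finite field, whose characteristic is large in terms of the root datum, $g$ and $k$. Fix $T\subset B\subset G$, with Weyl group $W$ and rank $r$. Sheaves have coefficients in $\overline{\mathbb Q}_\ell\simeq\C$, and weights are Frobenius weights. We write $\langle m\rangle=[2m](m)$.

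Let $Y\subset G^{N}\times B^k$ be the variety of solutions of
\begin{equation}\label{rel}
\prod_{i=1}^g[\gamma_i,\delta_i]\cdot c_1\prod_{j=2}^kh_jc_jh_j^{-1}=1,\qquad c_j\in B .
\end{equation}
The stack $\cX=Y/B^k$ classifies local systems with an invariant flag at each puncture. Let $\ev:\cX\to T^k$ record the images of the $c_j$.

Call $\bt\in T^k$ \emph{generic} if each $t_j$ has centralizer $T$, and $\prod w_j(t_j)\notin[L,L]$ for all $w_j\in W$ and all proper Levi subgroups $L\supset T$. For generic $\bt$, the fiber $\cM_\bt=\ev^{-1}(\bt)$ is the character variety with local monodromies conjugate to the $t_j$. It is a smooth Deligne--Mumford stack of dimension $(N-1)\dim G-kr=d$.

\begin{theorem}\label{geom}
The groups $H^i(\cM_\bt)$, for generic $\bt$, are the stalks of a local system on $T^k$ which is a successive extension of Kummer sheaves. Let $H^*(\cM_\bt)^{un}$ be the summand with unipotent monodromy. Then
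\[P\big(H^*(\cM_\bt)^{un}\big)=P_W(q,t).\]
\end{theorem}

A subspace $V\in\cV$ defines a subtorus $T_V\subset T^k$. Let $\cX_V$ be the quotient of $Y^{T_V}$ by the centralizer of $T_V$ in $B^k$. If $V=w\cdot\operatorname{diag}(\h^I)$, this is isomorphic to the stack $\cX$ of the Levi subgroup $L_I$. Let $b_V$ be the dimension of a Borel subgroup of $L_I$. For a Kummer sheaf $\cL_\lambda$ on $T^k$ of finite order, put
\[C_V(\lambda)=R\Gamma(\cX_V,\,\omega\otimes\ev^*\cL_\lambda)\langle-(N-1)b_V\rangle .\]
This is a module over the cochains of $T^k\times BT^k$. After decomposing by weights we regard it as a $\Theta$-module.

\subsection{The geometric state sum.}
\begin{proposition}\label{state}
For $V=w\cdot\operatorname{diag}(\h^I)$, we have $P(\bE C_V(1))=P(H(W_I,\h))$.
\end{proposition}

\begin{proof}
We may rename $L_I$ as $G$. Let $\mathcal B=B\backslash G/B$. Let $\cZ$ be the stack of $G$-local systems on the unglued polygon with a flag at each corner. Restriction to the sides gives $p:\cZ\to\mathcal B^{2N}$, and $\cX$ is the base change of $p$ along the diagonal $\delta:\mathcal B^N\to\mathcal B^{2N}$. Hence
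\[R\Gamma(\cX,\omega)=\Psi(\delta_*\omega),\qquad\Psi=R\Gamma(\cZ,p^!-).\]

Let $X$ be the sum of the intersection complexes on $\mathcal B$, each placed in degree zero on its open stratum. The object $\mathcal G=(\mathbb DX\boxtimes X)^{\boxtimes N}$ generates $D^b_c(\mathcal B^{2N})$. Therefore
\begin{equation}\label{tensor}
\Psi(\delta_*\omega)=\Psi(\mathcal G)\otimes^L_{R\operatorname{End}\mathcal G}R\Hom(\mathcal G,\delta_*\omega).
\end{equation}
Adjunction gives $R\Hom(\mathcal G,\delta_*\omega)=R\operatorname{End}(X)^{\otimes N}$.

An $N$-fold convolution is a smooth pullback of relative dimension $(N-1)\dim B$, followed by a proper pushforward. By base change,
\[\Psi(\mathcal G)\langle-(N-1)\dim B\rangle=R\Hom(X^{\star N},X^{\star N}),\]
with the factors of the target labelled through $\sigma$.

These complexes are linear over the cochains of the copies of $BT$ at the ends of the sides, at the corners, and at the ends of the glued edges. The resulting action on \eqref{tensor} is the one induced by the map
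\[\cX\to BT^{2N}\times_{BT^{4N}}BT^{2N}=T^k\times BT^k .\]

Equivariant cohomology is a monoidal functor, fully faithful on graded morphisms, from semisimple complexes on $\mathcal B$ to Soergel bimodules. Moreover $\operatorname{Ext}^m$ between the objects above is pure of weight $m$ and vanishes for odd $m$ \cite[\S3]{BY}. So the algebra and the two modules in \eqref{tensor} have cohomology $\bA$, $\Phi$ and $A^{\otimes N}$, up to the indicated twist.

We now use the standard argument that purity implies formality (cf.\ \cite{CH}). Decompose complexes by Frobenius weights, and shift the part of even weight $m$ by $m$. This operation is symmetric monoidal and commutes with homotopy colimits. It turns all the algebras and modules above, including the cochains of the copies of $BT$, into ordinary graded vector spaces. On such objects, algebra and module structures have no higher homotopies. Thus $C_V(1)$ becomes the $\Theta$-module $C(A^{\otimes N})$.
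\end{proof}

\subsection{Semistable local systems.}
Identify $\h$ with $\h^*$ by an invariant form. Choose a rational $\theta\in\h^k$ which is regular dominant in each factor and whose orthogonal projections $\theta_V$, $V\in\cV$, are pairwise distinct.

Each $\cX_V$ is the quotient by a reductive group of a variety projective over an affine one. The element $\theta$ gives an ample line bundle on this variety, and so does $\theta-\theta_V$. Let $\cX_V^{ss}$ be the semistable locus for $\theta-\theta_V$, and define $C^{ss}_V(\lambda)$ accordingly.

\begin{proposition}\label{HN}
For every $V\in\cV$,
\[P(C_V(\lambda))=\sum_{V'\supset V}P(C^{ss}_{V'}(\lambda)),\qquad
P(\bE C_V(\lambda))=\sum_{V'\supset V}P(\bE C^{ss}_{V'}(\lambda)).\]
\end{proposition}

\begin{proof}
The geometric assertions below do not involve $\lambda$. We prove them in characteristic zero and then spread out.

We use the Kirwan--Ness stratification of $\cX_V$ for $\theta$; see \cite{Ki} and \cite[\S2.1]{HL}. Its strata are indexed by rational cocharacters $\beta$ of $T^k$. The center of a stratum is the $(\theta-\beta)$-semistable locus among the $\beta$-fixed points. The stratum is the attracting locus of the center, modulo the part of the group with nonnegative $\beta$-weights. Its boundary lies in strata with larger $\|\beta\|$.

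\emph{The strata.} Suppose that the center is nonempty. Let $V'\in\cV$ be the smallest subspace containing $V$ and $\beta$. The $\beta$-fixed points are fixed by $T_{V'}$, so semistability forces $\beta=\theta_{V'}$. Conversely, by the choice of $\theta$, the vector $\theta_{V'}$ lies in no smaller member of $\cV$. The strata $S_{V'}$ are thus indexed by $V'\supset V$, and their centers are the $\cX^{ss}_{V'}$.

The same argument shows that $T^k/T_{V'}$ acts with finite stabilizers on the semistable part of $Y^{T_{V'}}$.

\emph{The retraction.} Let $y$ be a point of the center, and consider the differential at $y$ of the left side of \eqref{rel}. The dual of its cokernel consists of the elements of the Lie algebra that are invariant under the local system and lie in the nilradical of each flag. These elements lie in the Lie algebra of the stabilizer of $y$.

The stratum embeds in $\cX_V$, so this stabilizer has only nonnegative $\beta$-weights. Hence the differential is surjective on positive weights. It follows that $S_{V'}\to\cX^{ss}_{V'}$ is smooth, and $\beta$ contracts its fibers.

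Let $u=b_V-b_{V'}$. The $N$ group variables contribute $Nu$ to the relative dimension, and the relation contributes $-u$. The variables $c_j$ cancel against the acting group. So the relative dimension is $(N-1)u$, and $S_{V'}$ contributes exactly $C^{ss}_{V'}(\lambda)$ to $C_V(\lambda)$.

\emph{The connecting maps.} The torus $T_{V'}$ acts trivially, and the quotient torus acts with finite stabilizers. So the cohomology of $C^{ss}_{V'}(\lambda)$ is the tensor product of $H^*(BT_{V'})$ with a module of bounded degree. The same holds after applying $\bE$, since the $y_b$ have degree zero. A linear form on $\h^k$ therefore acts nilpotently if it vanishes on $V'$, and injectively otherwise.

Add the strata in order of decreasing $\|\theta_{V'}\|$. If $S_{V''}$ comes before $S_{V'}$, then $V''\not\subset V'$. So there is a linear form vanishing on $V'$ and on no earlier $V''$. It acts nilpotently on the source of the connecting map for $S_{V'}$. By induction it acts injectively on the target. All connecting maps thus vanish.
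\end{proof}

\subsection{Proof of Theorem \ref{geom}.}
\begin{lemma}\label{van}
$C_0^{ss}(\lambda)=0$ for all but finitely many $\lambda=(\lambda_1,\dots,\lambda_k)$.
\end{lemma}

\begin{proof}
Suppose that the edges of a local system have relative positions $x_a\in W$. The fiber of $\cX\to\cZ$ through it is a torsor under $\prod_a(B\cap{}^{x_a}B)$. The restriction of $\ev^*\cL_\lambda$ to the $a$-th factor is the Kummer sheaf of $\lambda_{a^-}/x_a\lambda_{a^+}$, up to inversion. So only the loci with $\lambda_{a^-}=x_a\lambda_{a^+}$ for all $a$ contribute to $C_0(\lambda)$.

If the $\lambda_j$ are not all conjugate, then $C_0(\lambda)=0$ and we are done by Proposition \ref{HN}. Otherwise, apart from finitely many $\lambda$, the stabilizer of $\lambda_1$ lies in a proper parabolic subgroup. We can then choose $w\in W^k$ and $I\ne S$ such that $\lambda'=w\lambda$ satisfies
\[\lambda'_i=x\lambda'_j\ \Longrightarrow\ x\in W_I .\]
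After multiplying $w$ by an element of $W_I^k$, we may assume that each $w_j^{-1}$ keeps the positive roots of $L_I$ positive.

Only local systems with all edges in the standard parabolic subgroup $P_I$ contribute to $C_0(\lambda')$. Their stack is smooth over $\cX_{V_I}$, where $V_I=\operatorname{diag}(\h^I)$. The fibers are contractible of dimension $(N-1)(b_0-b_{V_I})$. Hence
\[P(C_0(\lambda'))=P(C_{V_I}(\lambda'))=P(C_V(\lambda)),\qquad V=w^{-1}V_I\ne0 .\]

The Grothendieck--Springer map is small, so $\operatorname{Ind}_B^G\cL_{\lambda_j}$ depends only on the $W$-orbit of $\lambda_j$. This gives $P(C_0(\lambda))=P(C_0(\lambda'))$. Thus $P(C_0(\lambda))=P(C_V(\lambda))$. All terms in Proposition \ref{HN} have nonnegative coefficients, so $C^{ss}_0(\lambda)=0$.
\end{proof}

Let $F$ be the direct image under $\ev$ of the dualizing complex of $\cX_0^{ss}$. It is bounded and constructible, since $T^k$ acts on the semistable part of $Y$ with finite stabilizers. We use two theorems of Gabber and Loeser \cite[Theorems 3.4.1 and 5.1.1]{GL}:
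\begin{itemize}
\item The Mellin transform, whose fibers are $R\Gamma(T^k,-\otimes\cL_\lambda)$, is t-exact for the perverse t-structure.
\item A simple perverse sheaf of Euler characteristic zero is a Kummer twist of a shifted pullback from a quotient by a one-dimensional subtorus.
\end{itemize}

Let $\mathcal A$ be a simple perverse constituent of $F$. By the first theorem and Lemma \ref{van}, $R\Gamma(T^k,\mathcal A\otimes\cL_\lambda)=0$ for almost all $\lambda$ of finite order. Iterating the second theorem, we write $\mathcal A=\cL_\nu\otimes\pi^*\mathcal A'$ up to shift. Here $\pi$ is the quotient by a subtorus and $\mathcal A'$ has nonzero Euler characteristic.

A power of Frobenius fixes $\mathcal A$. So $\nu$ has finite order on the subtorus, and we may choose $\nu$ itself of finite order. Every twist of $\mathcal A$ by $\nu^{-1}\pi^*\psi$ has nonzero cohomology. Hence the quotient torus is trivial and $\mathcal A$ is a shifted Kummer sheaf. The cohomology sheaves of $F$ are therefore local systems of the required form.

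The fiber over a generic $\bt$ meets no unstable stratum. Base change and Poincar\'e duality give
\[F_\bt=R\Gamma(\cM_\bt,\omega)\langle kr\rangle=R\Gamma(\cM_\bt)\langle(N-1)\dim G\rangle .\]
This proves the first assertion.

The functor $\bE R\Gamma(T^k,-)$ kills nontrivial Kummer sheaves. It sends the constant sheaf to $\bE\Lambda$, which is a line of degree $kr$ and weight $2kr$. It is therefore exact on our local systems up to this shift. Since $\dim G-\dim B=n$, we get
\[P(\bE C_0^{ss}(1))=(qt)^{kr}(qt^2)^{-(N-1)n}\,P\big(H^*(\cM_\bt)^{un}\big).\]

Finally, Propositions \ref{state} and \ref{HN} and Theorem \ref{main} give, for every $V\in\cV$,
\[\sum_{V'\supset V}P(\bE C^{ss}_{V'}(1))=\sum_{V'\supset V}P(M_{V'}).\]
By descending induction on $V$, the two sides agree term by term. For $V=0$ this reads $P(\bE C_0^{ss}(1))=P(U(W))$, which completes the proof. \qed

\begin{thebibliography}{BDIKP}
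\bibitem[AB]{AB} M.~Atiyah, R.~Bott. The Yang--Mills equations over Riemann surfaces. \emph{Phil. Trans. R. Soc. A} 308 (1983).
\bibitem[BGN]{BGN} D.~Ben-Zvi, S.~Gunningham, D.~Nadler. The character field theory and homology of character varieties. arXiv:1705.04266.
\bibitem[BITV]{BITV} R.~Bezrukavnikov, A.~Ionov, K.~Tolmachov, Y.~Varshavsky. Equivariant derived category of a reductive group as a categorical center. arXiv preprint, 2023.
\bibitem[BY]{BY} R.~Bezrukavnikov, Z.~Yun. On Koszul duality for Kac--Moody groups. \emph{Represent. Theory} 17 (2013).
\bibitem[BDIKP]{BDIKP} C.~Bu, B.~Davison, A.~Ib\'a\~nez N\'u\~nez, T.~Kinjo, T.~P\u adurariu. Cohomology of symmetric stacks. arXiv preprint, 2025.
\bibitem[CH]{CH} J.~Cirici, G.~Horel. Mixed Hodge structures and formality of symmetric monoidal functors. \emph{Ann. Sci. \'ENS} 53 (2020).
\bibitem[EW1]{EW1} B.~Elias, G.~Williamson. The Hodge theory of Soergel bimodules. \emph{Ann. of Math.} 180 (2014).
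\bibitem[EW2]{EW2} B.~Elias, G.~Williamson. Soergel calculus. \emph{Represent. Theory} 20 (2016).
\bibitem[GL]{GL} O.~Gabber, F.~Loeser. Faisceaux pervers $\ell$-adiques sur un tore. \emph{Duke Math. J.} 83 (1996).
\bibitem[GH]{GH} E.~Gorsky, M.~Hogancamp. Hilbert schemes and $y$-ification of Khovanov--Rozansky homology. \emph{Geom. Topol.} 26 (2022).
\bibitem[GHW]{GHW} E.~Gorsky, M.~Hogancamp, P.~Wedrich. Derived traces of Soergel categories. \emph{IMRN} (2022).
\bibitem[HL]{HL} D.~Halpern-Leistner. The derived category of a GIT quotient. \emph{J. Amer. Math. Soc.} 28 (2015).
\bibitem[HRW]{HRW} M.~Hogancamp, D.~Rose, P.~Wedrich. Bordered invariants from Khovanov homology. arXiv preprint, 2024.
\bibitem[Im]{Im} N.~Imai. Derived and truncated Hecke categories of Langlands dual groups. arXiv:2612.41033.
\bibitem[KNWG]{KNWG} M.~Kamgarpour, G.~Nam, B.~Whitbread, S.~Giannini. Counting points on generic character varieties. arXiv:2409.04735.
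\bibitem[Ki]{Ki} F.~Kirwan. \emph{Cohomology of quotients in symplectic and algebraic geometry}. Princeton, 1984.
\bibitem[Kl]{Kl} A.~Kleshchev. Affine highest weight categories and affine quasihereditary algebras. \emph{Proc. London Math. Soc.} 110 (2015).
\bibitem[LW]{LW} N.~Libedinsky, G.~Williamson. Standard objects in 2-braid groups. \emph{Proc. London Math. Soc.} 109 (2014).
\bibitem[HA]{HA} J.~Lurie. \emph{Higher algebra}. 2017.
\bibitem[Lu]{Lu} G.~Lusztig. Coxeter groups and unipotent representations. \emph{Ast\'erisque} 212 (1993).
\bibitem[Me]{Me} A.~Mellit. Toric stratifications of character varieties. \emph{Publ. Math. IH\'ES} (2025).
\bibitem[Ro]{Ro} R.~Rouquier. Categorification of $\mathfrak{sl}_2$ and braid groups. \emph{Contemp. Math.} 406 (2006).
\end{thebibliography}
\end{document}
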